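\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thmint}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\Consv}{\mathrm{Consv}^\phi(S)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\sC}{\mathscr C_\mu}
\newcommand{\sE}{\mathscr E_\mu}
\newcommand{\frA}{\mathfrak A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
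\newcommand{\cW}{\mathcal W}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\begin{document}
\setcounter{tocdepth}{1}

\title[Varadhan's Decomposition without a Spectral Gap]{Varadhan's Decomposition of Shift-Invariant Closed $L^2$-forms without a Spectral Gap, on Crystal Lattices and General Locales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Varadhan's decomposition of shift-invariant closed $L^2$-forms for every exchangeable interaction on a finite set of states and every fully supported shift-invariant product measure. The underlying space may be any infinite, connected, locally finite graph on which a group $G$ acts freely with finitely many orbits. The closed forms modulo the closure of the exact forms are identified with the homomorphisms from $G$ to the space of conserved quantities. Bannai and Sasada proved this on Euclidean lattices for irreducibly quantified interactions, assuming a uniform spectral gap estimate and a further condition in dimension one. We weaken the first hypothesis and remove the other two, and we show that the spectral gap estimate fails for a natural model. The theorem settles the case of crystal lattices, which they left open, and also covers nonamenable graphs such as regular trees.
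\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varadhan's method \cite{Var93} for the diffusive scaling limit of a nongradient system rests on a description of the shift-invariant closed $L^2$-forms on the configuration space. The usual proof of this description needs a sharp spectral gap estimate, which has to be established separately for each interaction. It also needs finite regions whose boundary is small compared with their volume. Neither ingredient appears in the conclusion, which involves only the group of shifts and the conserved quantities. The purpose of this article is to show that, for product measures on a finite set of states, neither is necessary.

We first summarize the setting, which is that of Bannai and Sasada \cite{BS}. Precise definitions are in \S\ref{sec:forms} and \S\ref{sec:main}. Let $(X,E)$ be an infinite \emph{locale}, that is, a connected locally finite graph. Suppose that a group $G$ acts on it freely, with a finite set $X_0$ of orbit representatives. Let $S$ be a finite set. An \emph{interaction} $\phi\colon S\times S\to S\times S$ determines a transition $\eta\mapsto\eta^e$ of $S^X$ for each directed edge $e$, and we put $\nabla_ef(\eta)=f(\eta^e)-f(\eta)$. A function $\xi$ on $S$, normalized to vanish at a base state, is a \emph{conserved quantity} if $\phi$ preserves $\xi(s_1)+\xi(s_2)$. These functions form a space $\Consv$ of dimension $c_\phi$.

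The interaction is \emph{irreducibly quantified} if, on every finite locale, any two configurations with the same conserved quantities are joined by transitions. It is \emph{exchangeable} if the states at two adjacent vertices can always be swapped by transitions on the edge between them. The first property implies the second. For a local function $f$ and a group homomorphism $h\colon G\to\Consv$, consider the formal sums
\[
\Gamma_f=\sum_{\tau\in G}\tau f,\qquad
\frA_h=\sum_{\tau\in G}\sum_{x\in X_0}h(\tau)(\eta_{\tau x}).
\]
Their differentials are shift-invariant closed forms. When $X=G=\Z^d$, the $\frA_h$ are the linear combinations of the sums $\sum_xx_j\xi(\eta_x)$. The most general earlier result that we know for product measures is the following.

\begin{thmint}[{\cite[Theorem 2]{BS}}]\label{thm:old}
Let $X=G=\Z^d$, and let $\mu=\nu^{\otimes\Z^d}$ with $\nu$ fully supported on $S$. Assume the following.
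\begin{enumerate}
\item[(a)] The interaction is irreducibly quantified.
\item[(b)] If $d=1$, then it is simple: $c_\phi=1$, and the values of a nonzero conserved quantity generate a monoid isomorphic to $\mathbb N$ or $\Z$.
\item[(c)] There is $c>0$ such that, on every finite complete graph $(\La,E_\La)$,
\begin{equation}\label{eq:SG}
\sum_{e\in E_\La}\|\nabla_ef\|^2\geq c\,|\La|\inf\bigl\{\|f-g\|^2\mid\nabla_eg=0\text{ for all }e\in E_\La\bigr\}
\end{equation}
for all $f\colon S^\La\to\R$, the norm being that of $L^2(\nu^{\otimes\La})$.
\end{enumerate}
Then every shift-invariant closed $L^2$-form $\omega$ satisfies $\omega_e=\lim_n\nabla_e(\Gamma_{f_n}+\frA_h)$ in $L^2(\mu)$ for all $e$, for some local functions $f_n$ and a unique $h$.
\end{thmint}

We prove the following.

\begin{thmint}[=Theorem \ref{thm:main}]\label{thm:intro}
Let $(X,E)$ be an infinite locale on which a group $G$ acts freely with finitely many orbits. Let $\phi$ be an exchangeable interaction on a finite set $S$, and let $\mu$ be a $G$-invariant product measure on $S^X$ with fully supported marginals. Then for every shift-invariant closed $L^2$-form $\omega$ there are local functions $f_n$ and a unique $h\in\Hom(G,\Consv)$ such that
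\[
\omega_e=\lim_{n\to\infty}\nabla_e(\Gamma_{f_n}+\frA_h)\quad\text{in }L^2(\mu)\text{ for every }e\in E.
\]
\end{thmint}

Thus (b) and (c) are removed, (a) is weakened, and $\Z^d$ is replaced by an arbitrary infinite finitely generated group. Taking $G$ abelian gives all crystal lattices, such as the hexagonal and diamond lattices, with marginals that may depend on the sublattice. The extension to crystal lattices is stated as an open problem in \cite[\S1]{BS}. The next two examples show that the theorem covers new interactions even on $\Z^d$.

\begin{example}\label{ex:energy}
Hypothesis (c) does not follow from (a). Let $S=\{0,\ldots,\kappa\}$ with $\kappa\geq3$, and consider the lattice gas with energy (cf.\ \cite{N03,BKS}),
\[
\phi(s_1,s_2)=\begin{cases}(0,s_1)&s_1>0,\ s_2=0,\\
(s_1-1,s_2+1)&s_1>1,\ 0<s_2<\kappa,\\
(s_1,s_2)&\text{otherwise.}\end{cases}
\]
A state $s>0$ is a particle of energy $s$. The interaction is exchangeable, so on a finite locale one can permute the sites and apply $\phi$ to any pair of them. In this way the energies can be levelled until they differ by at most one. Hence $\phi$ is irreducibly quantified, the conserved quantities being mass and energy.

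On a complete graph, let $\Omega$ be the set of configurations with two particles and total energy $4$. Let $f$ be the indicator of the subset of $\Omega$ on which both energies are $2$. The infimum in \eqref{eq:SG} equals $\theta(1-\theta)\nu^{\otimes\La}(\Omega)$, where $\theta=\nu(2)^2/(\nu(2)^2+2\nu(1)\nu(3))$. The left side is at most $2\nu^{\otimes\La}(\Omega)$, because only the two directed edges joining the particles can change $f$. So \eqref{eq:SG} fails for every fully supported $\nu$, while Theorem \ref{thm:intro} applies.
\end{example}

\begin{example}
The multi-species exclusion process $\phi(s_1,s_2)=(s_2,s_1)$ on $\Z$ violates (b) when $|S|\geq3$. The interaction $\phi(s_1,s_2)=(1-s_1,1-s_2)$ on $\{0,1\}$ violates (a), since it has $c_\phi=0$ but preserves the parity of the number of particles. Both interactions are exchangeable, so Theorem \ref{thm:intro} applies to them.
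\end{example}

Before \cite{BS}, the decomposition was proved for individual models on Euclidean lattices; see for example \cite{Var93,Qua92,FUY96,KL99}, and \cite{N03} for the lattice gas with energy. For \emph{uniform} forms, whose components are local functions, Bannai, Kametani and Sasada \cite{BKS} identified the closed forms modulo the exact forms with $\Hom(G,\Consv)$ on a large class of locales. Bannai and Sasada \cite{BSc} extended this to all crystal lattices, following an announcement for the exclusion process in \cite{KS16}. These results assume (a), and (b) in dimension one. An $L^2$ version for crystal lattices is announced in \cite{BSc}, but to our knowledge it has not appeared. The notion of exchangeability is taken from \cite{BKSWY}. Funaki, Gu and Wang \cite{FGW} showed that, for the exclusion process, quantitative homogenization can replace the decomposition in the proof of the hydrodynamic limit. Our theorem does not cover the nonproduct measures of \cite{VY97}, the degenerate rates of \cite{Qua92}, or infinite sets of states.

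The proof of Theorem \ref{thm:old} in \cite{BS} shows that a certain boundary term is bounded, and then identifies its weak limit using the theorem on uniform forms. We do not use that theorem, and there is no limit to identify. Our proof has three parts.

First, we retain only the swaps of states. In an orthogonal expansion the problem then splits into problems for finitely many particles, which can be solved on any infinite group. This determines $h$. Orthogonal expansions of closed forms were used for Gaussian measures by Savu \cite{Sav}. Our argument averages in one particle to kill the gradient in another. It is modelled on the mechanism behind Shalom's theorem on the reduced cohomology of product groups \cite{Sha}.

Second, suppose that $G$ has polynomial growth. The first part implies that a transition over distance $r$ costs $o(r)$, an analogue of the sublinearity of correctors in homogenization. We then use Varadhan's averaging construction, as presented in \cite{KL99,BS}, and its boundary term tends to zero in norm. In place of \eqref{eq:SG} we prove a Poincar\'e inequality in which a large reservoir has been integrated out. It holds for every exchangeable interaction.

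Third, if $G$ is transient, we truncate the orthogonal expansion in degree and control the error by a Hardy inequality. By a theorem of Varopoulos, the last two parts cover all groups.

The article is organized as follows. In \S\ref{sec:forms} we recall co-local functions and forms. In \S\ref{sec:main} we state the main theorem and pass to a Cayley graph. In \S\ref{sec:key} we prove the estimates that hold for all groups. The approximating sequences are constructed in \S\ref{sec:seq}, and the proof is completed in \S\ref{sec:proof}.

\section{Co-local Functions and Forms}\label{sec:forms}

In this section we fix the notation, following \cite{BS}.

\subsection{The Large Scale Interacting System}

A \emph{locale} is a connected locally finite graph $(X,E)$ without loops, where $E\subset X\times X$ is stable under reversal of edges. For $\La\subset X$, let $E_\La=E\cap(\La\times\La)$. From now on $X$ is infinite, and $G$ acts on $(X,E)$ by automorphisms, freely on $X$ and with finitely many orbits. We fix a set $X_0$ of representatives of the orbits.

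Let $S$ be a finite set with a base state $*$. An \emph{interaction} is a map $\phi\colon S\times S\to S\times S$ such that $\phi(s_1,s_2)=(s_1',s_2')\neq(s_1,s_2)$ implies $\phi(s_2',s_1')=(s_2,s_1)$. To \emph{apply $\phi$ at} an ordered pair $(x,y)$ of distinct sites is to replace $(\eta_x,\eta_y)$ by $\phi(\eta_x,\eta_y)$. For $e=(x,y)\in E$ the result is denoted by $\eta^e$. A \emph{conserved quantity} is a function $\xi\colon S\to\R$ with $\xi(*)=0$ such that $\xi(s_1)+\xi(s_2)$ is invariant under $\phi$.

\begin{definition}
The interaction is \emph{exchangeable} if every $(\eta_x,\eta_y)\in S\times S$ can be turned into $(\eta_y,\eta_x)$ by finitely many applications of $\phi$ at $(x,y)$ and $(y,x)$.
\end{definition}

We assume throughout that $\phi$ is exchangeable. We fix a product measure $\mu=\bigotimes_{x\in X}\mu_x$ whose marginals are fully supported and satisfy $\mu_{\tau x}=\mu_x$ for $\tau\in G$. The norm of $L^2(\mu)$ is written $\|\cdot\|$. The positive local weights allowed in \cite{BS} change neither this space nor its topology, so we omit them. The group acts on functions by $(\tau f)(\eta)=f((\eta_{\tau x})_{x\in X})$.

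\subsection{Co-local Functions}

For finite $\La\subset X$, let $C(S^\La)$ be the space of real functions of $(\eta_x)_{x\in\La}$, and let $\pi^\La$ be the conditional expectation onto it. The elements of these spaces are the \emph{local functions}. A \emph{co-local function} is a family $F=(F^\La)$, with $F^\La\in C(S^\La)$, such that $\pi^\La F^{\La'}=F^\La$ for $\La\subset\La'$. We put
\[
\|F\|=\sup_\La\|F^\La\|\in[0,\infty],\qquad
\langle F,f\rangle=E_\mu[F^\La f]\quad(f\in C(S^\La)).
\]
By martingale convergence, the co-local functions of finite norm are the elements of $L^2(\mu)$. We regard $\Gamma_f$ and $\frA_h$ as co-local functions by subtracting the mean from each summand. Each $\pi^\La$ then kills all but finitely many summands.

A linear map $A$ of $C(S^\La)$ into itself is called a \emph{local operator on $\La$}. For $\La'\supset\La$ it acts as $A\otimes1$ on $C(S^{\La'})=C(S^\La)\otimes C(S^{\La'\setminus\La})$. Since $\mu$ is a product, these actions are compatible with the conditional expectations. So $A$ acts on co-local functions, with $\|AF\|\leq\|A\|\,\|F\|$ whenever $\|F\|<\infty$. The operator $\nabla_e$ is an example.

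\begin{lemma}\label{lem:compare}
Let $A_1,\ldots,A_n,B$ be local operators on $\La$ with $\bigcap_i\Ker A_i\subset\Ker B$. There is a constant $C$ such that $\|BF\|\leq C\sum_i\|A_iF\|$ for every co-local function $F$.
\end{lemma}

\begin{proof}
The map $(A_if)_i\mapsto Bf$ is well defined on a subspace of $C(S^\La)^n$. Extending it linearly gives $B=\sum_iB_iA_i$ for some local operators $B_i$.
\end{proof}

\subsection{Closed Forms}

\begin{definition}
A family $\omega=(\omega_e)_{e\in E}$ in $L^2(\mu)$ is a \emph{closed $L^2$-form} if for every finite $\La$ there is $f\in C(S^\La)$ with $\pi^\La\omega_e=\nabla_ef$ for all $e\in E_\La$. It is \emph{shift-invariant} if $\omega_{\tau e}=\tau\omega_e$ for all $\tau$ and $e$.
\end{definition}

This is equivalent to the definition by integrals over closed paths in \cite[\S2]{BS}. We write $\partial F=(\nabla_eF)_{e\in E}$, which is a closed $L^2$-form whenever its components have finite norm. The converse is also in \cite[\S2]{BS}, and we recall the argument.

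\begin{lemma}\label{lem:potential}
Every closed $L^2$-form is equal to $\partial F$ for some co-local function $F$.
\end{lemma}

\begin{proof}
Exhaust $X$ by increasing finite sets $\La_n$. Let $\mathcal A_n$ be the nonempty finite dimensional affine space of all $f$ as in the definition for $\La=\La_n$. The affine spaces $\pi^{\La_n}\mathcal A_m\subset\mathcal A_n$ decrease with $m\geq n$, so they stabilize at some nonempty $\mathcal A_n'$. Then $\pi^{\La_n}\mathcal A_{n+1}'=\mathcal A_n'$, and we can choose compatible elements $F^{\La_n}\in\mathcal A'_n$ recursively.
\end{proof}

\section{The Main Theorem}\label{sec:main}

\subsection{The Statement of the Main Theorem}

Let $\sC$ be the space of shift-invariant closed $L^2$-forms, with the norm $\sup_e\|\omega_e\|$. It is complete, because closedness only requires each $(\pi^\La\omega_e)_{e\in E_\La}$ to lie in a given subspace of a finite dimensional space. Let $\sE\subset\sC$ be the closure of $\{\partial\Gamma_f\mid f\text{ local}\}$. These are the spaces of \cite[\S3]{BS}. For $h\in\Hom(G,\Consv)$, the difference $\frA_h-\tau\frA_h$ is the centered sum $\sum_{x\in X}h(\tau)(\eta_x)$, whose differential vanishes. Hence $\partial\frA_h\in\sC$.

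\begin{theorem}\label{thm:main}
Under the assumptions of \S\ref{sec:forms}, the map $h\mapsto\partial\frA_h$ is injective, and
\[
\sC=\sE\oplus\{\partial\frA_h\mid h\in\Hom(G,\Consv)\}.
\]
In particular, $\sC/\sE$ has dimension $c_\phi d$, where $d$ is the rank of the abelianization of $G$.
\end{theorem}

Below, $C$ denotes a constant that depends only on $(X,E)$, the action, $X_0$, $\phi$ and $\mu$. It may change from line to line. A constant $C_k$ may also depend on $k$.

\subsection{Reduction to a Cayley Graph}

Put $T=S^{X_0}$ and $\nu=\bigotimes_{x\in X_0}\mu_x$. Grouping the vertices into the blocks $\tau X_0$ identifies $(S^X,\mu)$ with $(T^G,\nu^{\otimes G})$, and $G$ acts on the index set by left multiplication. From now on, \emph{sites are elements of $G$}, and $\eta_x\in T$ for $x\in G$. Let $U$ be the set of $u\neq1$ in $G$ such that some edge joins $X_0$ to $uX_0$. This is a finite symmetric generating set of the infinite group $G$. We give $G$ the Cayley graph with edges $(x,xu)$, $u\in U$. Its distance is denoted by $d(\cdot,\cdot)$, and its ball of radius $r$ about $1$ by $B_r$.

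Let $\sim$ be the equivalence relation on $T\times T=S^{X_0\sqcup X_0}$ generated by applying $\phi$ at arbitrary ordered pairs of distinct coordinates. By exchangeability, each class is stable under all permutations of the coordinates. In particular $(\alpha,\beta)\sim(\beta,\alpha)$. Let $V\subset L^2(\nu)$ be the space of functions of mean zero. Let $V_c$ be the space of $\zeta\in V$ for which $\zeta(\alpha)+\zeta(\beta)$ is constant on each class.

For distinct $x,y\in G$ we use the following local operators.
\begin{itemize}
\item $\sigma_{x,y}$ swaps the variables $\eta_x$ and $\eta_y$, and $\nabla_{x,y}=\sigma_{x,y}-1$.
\item $Q_{x,y}$ is the orthogonal projection, in the variables $(\eta_x,\eta_y)$, onto the orthogonal complement of the functions that are constant on each class.
\item $D_x$ and $R_x$ are the orthogonal projections, in the variable $\eta_x$, onto $V$ and onto $V\ominus V_c$ respectively.
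\end{itemize}
Finite permutations $\sigma$ of the sites act isometrically, and $\sigma Q_{x,y}\sigma^{-1}=Q_{\sigma x,\sigma y}$. The same holds for translations. Since $\nabla_{x,y}=\nabla_{x,y}Q_{x,y}$, we have $\|\nabla_{x,y}F\|\leq2\|Q_{x,y}F\|$. Define
\[
[F]=\sup_{x\in G,\,u\in U}\|Q_{x,xu}F\|,\qquad
[F]_\ex^2=\sum_{u\in U}\|\nabla_{1,u}F\|^2 .
\]

\begin{lemma}\label{lem:reduce}
\begin{enumerate}
\item[(a)] We have $C^{-1}[F]\leq\sup_{e\in E}\|\nabla_eF\|\leq C[F]$ for every co-local $F$.
\item[(b)] Sending $\xi$ to the centered sum $\sum_{x\in X_0}\xi(\alpha_x)$ gives an isomorphism $\Consv\cong V_c$.
\item[(c)] For every co-local $F$ and all distinct $x,y\in G$,
\begin{align}
\|Q_{x,y}F\|&\leq C\bigl(\|\nabla_{x,y}F\|+\|D_xD_yF\|+\|R_xF\|\bigr),\label{eq:Q}\\
\|R_xF\|&\leq C\bigl(\|Q_{x,y}F\|+\|D_xD_yF\|\bigr).\label{eq:R}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every $e\in E$ lies in a union $xX_0\cup xuX_0$, and then $\Ker Q_{x,xu}\subset\Ker\nabla_e$. Conversely, let $\La\subset X$ be finite and connected and contain these two blocks. If $f\in C(S^\La)$ is killed by all $\nabla_e$ with $e\in E_\La$, then it is invariant under swaps along edges, and hence under all permutations of $\La$. It is therefore invariant under $\phi$ applied at any pair in $\La$, so $Q_{x,xu}f=0$. Now apply Lemma \ref{lem:compare}. The constants are uniform because there are only finitely many cases up to translation.

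(b) The map is clearly well defined and injective. Let $\zeta\in V_c$, and write $\alpha^{x,s}$ for $\alpha$ with its $x$-coordinate replaced by $s$. The relation $(\alpha^{x,s},\beta^{y,*})\sim(\alpha^{x,*},\beta^{y,s})$ shows that $\xi(s)=\zeta(\alpha^{x,s})-\zeta(\alpha^{x,*})$ is independent of $\alpha$ and $x$. Thus $\zeta(\alpha)-\sum_x\xi(\alpha_x)$ is constant. Applying $\phi$ between the two blocks shows that $\xi$ is conserved.

(c) A function of $(\eta_x,\eta_y)$ killed by $D_xD_y$ has the form $c+\zeta(\eta_x)+\zeta'(\eta_y)$ with $\zeta,\zeta'\in V$. It is killed by $Q_{x,y}$ if and only if $\zeta=\zeta'\in V_c$, that is, if and only if it is killed by both $\nabla_{x,y}$ and $R_x$. Apply Lemma \ref{lem:compare}.
\end{proof}

We identify $\Consv$ with $V_c$, so that $\frA_h=\sum_{x\in G}h(x)(\eta_x)$. We call a co-local function $F$ \emph{admissible} if $\partial F\in\sC$, and \emph{approximable} if $\partial F\in\sE$. By Lemma \ref{lem:reduce}, $F$ is admissible if and only if $[F]<\infty$ and $[\tau F-F]=0$ for all $\tau\in G$. It is approximable if and only if $\inf_f[F-\Gamma_f]=0$. The word \emph{invariant} will always mean invariant under $G$.

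\section{Key Lemmas}\label{sec:key}

The results of this section hold for every infinite finitely generated group.

\subsection{Systems of Finitely Many Particles}

Let $G^{(k)}\subset G^k$ be the set of $k$-tuples with distinct entries. Join two distinct elements of $G^{(k)}$ if they are interchanged by a transposition $\sigma_{x,xu}$, acting on all entries. In $G^k$, join $\bx$ to the tuples $\bx^{i,u}$ obtained by replacing $x_i$ with $x_iu$. Both graphs have bounded degree, and $G$ acts freely on both.

A function $v$ on either graph is \emph{quasi-invariant} if, for each $\tau\in G$, the difference $v(\tau\bx)-v(\bx)$ does not depend on $\bx$. Its increments along edges are then invariant. For $v$ on $G^{(k)}$ put
\[
\cD(v)=\sum_{u\in U}\sum_{\bx\in G^{(k)}}\bigl(v(\sigma_{1,u}\bx)-v(\bx)\bigr)^2 .
\]
If $v$ is quasi-invariant, this is twice the sum of its squared increments over the orbits of directed edges. For quasi-invariant $w$ on $G^k$, let $\cD'(w)$ be the sum of its squared increments over the orbits of directed edges of $G^k$. For an invariant function $v$, let $|v|$ be its $\ell^2$-norm on the set of orbits. Note that $\cD(v)\leq C_k|v|^2$. Let $\cF_k$ be the space of invariant functions on $G^{(k)}$ that are supported on finitely many orbits.

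\begin{lemma}\label{lem:retract}
The graph $G^{(k)}$ is connected. There is an equivariant map $p\colon G^k\to G^{(k)}$ with finite fibers, equal to the identity on $G^{(k)}$, such that all quasi-invariant $v$ on $G^{(k)}$ and $w$ on $G^k$ satisfy
\[
\cD'(v\circ p)\leq C_k\cD(v),\qquad\cD(w|_{G^{(k)}})\leq C_k\cD'(w).
\]
\end{lemma}

\begin{proof}
A transposition of two sites at distance $r$ is a product of $2r-1$ transpositions of adjacent sites. Suppose that $\bx,\by\in G^{(k)}$ satisfy $d(x_i,y_i)\leq r$ for all $i$. Move the entries of $\bx$ to their targets one at a time by transpositions. Each step leaves the finished entries in place and at most doubles the largest remaining distance. So $\bx$ and $\by$ are joined by a path whose length is bounded in terms of $k$ and $r$.

A ball of radius $k$ has more than $k$ elements. We can therefore choose $p$ on orbit representatives so that it moves each entry by at most $k$, and extend it equivariantly. To each directed edge of $G^k$, attach equivariantly a path of length at most $C_k$ in $G^{(k)}$ joining the images of its endpoints. Each edge of $G^{(k)}$ occurs at most $C_k$ times in these paths. The Cauchy--Schwarz inequality gives the first estimate. The second follows in the same way, since the endpoints of an edge of $G^{(k)}$ are at distance at most two in $G^k$.
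\end{proof}

\begin{proposition}\label{prop:particles}
Let $k\geq2$, and let $v$ be a quasi-invariant function on $G^{(k)}$ with $\cD(v)<\infty$. Then $v$ is invariant, and there are $v_n\in\cF_k$ with $\cD(v-v_n)\to0$.
\end{proposition}

\begin{proof}
Let $w=v\circ p$, and put $\cH=\ell^2(G\backslash G^k)$ and $\cK=\ell^2((G\backslash G^k)\times U)$. Define
\[
d_iw(\bx,u)=w(\bx^{i,u})-w(\bx),\qquad
P_iw=w+\frac1{2|U|}\sum_{u\in U}d_iw(\cdot,u).
\]
Then $\cD'(w)=\sum_i\|d_iw\|_\cK^2<\infty$. The $P_i$ are commuting lazy random walk operators. On $\cH$ and on $\cK$ they are self-adjoint with $0\leq P_i\leq1$. Put $P=P_1\cdots P_k$. Since each $w-P_iw$ lies in $\cH$, so does $w-P^nw$ for every $n$.

The operator $d_i\colon\cH\to\cK$ satisfies $\|d_i\|^2\leq4|U|$. Computing its adjoint gives $P_iw=w-d_i^*(d_iw)/(4|U|)$, and this holds for any quasi-invariant function of finite energy. Hence $d_iP_iw=A_id_iw$, where $A_i=1-d_id_i^*/(4|U|)$ is a contraction of $\cK$. Also $d_iP_j=P_jd_i$ for $j\neq i$. Choosing any $j\neq i$, we obtain
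\[
\|d_iP^nw\|_\cK\leq\|P_j^nd_iw\|_\cK .
\]
Represent the orbits by tuples with $x_i=1$. Then $P_j$ acts as the lazy random walk on $\ell^2(G)$ in the variable $x_j$. It has no nonzero fixed vector, since $G$ is infinite. By the spectral theorem $P_j^n\to0$ strongly, so $\cD'(P^nw)\to0$.

Approximate $w-P^nw$ in $\cH$ by finitely supported functions, and restrict these to $G^{(k)}$. By Lemma \ref{lem:retract}, this gives the sequence $v_n$. Each increment of $v_n$ converges to the corresponding increment of $v$. Summing along a path from $\bx$ to $\tau\bx$ shows that $v(\tau\bx)=v(\bx)$.
\end{proof}

\subsection{Approximation for the Exchange of States}

Choose an orthonormal basis $(\psi_a)_{a\in I}$ of $V$ such that $(\psi_a)_{a\in I_c}$ is a basis of $V_c$ for some $I_c\subset I$. For $\ba\in I^k$, $\bx\in G^{(k)}$, a co-local function $F$ and a function $v$ on $G^{(k)}$, put
\[
\psi_{\ba,\bx}=\prod_{i=1}^k\psi_{a_i}(\eta_{x_i}),\qquad
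\hat F_\ba(\bx)=\langle F,\psi_{\ba,\bx}\rangle,\qquad
J_\ba v=\sum_{\bx\in G^{(k)}}v(\bx)\psi_{\ba,\bx}.
\]
The distinct \emph{monomials} $\psi_{\ba,\bx}$, including the constant $1$, form an orthonormal basis of $L^2(\mu)$. Co-local functions are exactly the formal series in these monomials. Each monomial of degree $k$ arises from $k!$ pairs $(\ba,\bx)$. Thus $F=\sum_{k\geq0}F_k$, where $F_k=\frac1{k!}\sum_{\ba\in I^k}J_\ba\hat F_\ba$. Transpositions and translations act on the coefficients by moving $\bx$. It follows that
\begin{equation}\label{eq:parseval}
[F]_\ex^2=\sum_k[F_k]_\ex^2,\qquad
[F_k]_\ex^2=\frac1{k!}\sum_{\ba\in I^k}\cD(\hat F_\ba),\qquad
[J_\ba v]_\ex^2\leq k!\,\cD(v).
\end{equation}
If $v\in\cF_k$, then $J_\ba v=\Gamma_f$ for the local function $f=\sum_{\bx:\,x_1=1}v(\bx)\psi_{\ba,\bx}$.

\begin{proposition}\label{prop:exchange}
Let $F$ be admissible.
\begin{enumerate}
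\item[(a)] There is $h\in\Hom(G,V_c)$ such that $F-\frA_h$ is invariant.
\item[(b)] If $F$ is invariant, then $\inf_f[F-\Gamma_f]_\ex=0$.
\item[(c)] If $F$ is invariant, then $\delta_F(r)=\sup_{0<d(x,y)\leq r}\|Q_{x,y}F\|$ satisfies $\delta_F(r)/r\to0$ as $r\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Every $\nabla_{x,xu}$ kills $\tau F-F$, so the coefficients of $\tau F-F$ are constant on the connected graphs $G^{(k)}$. Hence each $\hat F_\ba$ is quasi-invariant, and it has finite energy by \eqref{eq:parseval}. By Proposition \ref{prop:particles}, $F_k$ is invariant for $k\geq2$. Write $F_1=\sum_x\zeta_x(\eta_x)$ with $\zeta_x\in V$. Then $h(\tau)=\zeta_{\tau x}-\zeta_x$ is independent of $x$ and defines a homomorphism $G\to V$. We have $F-\tau F=\sum_xh(\tau)(\eta_x)$. Since $Q_{1,u}$ kills this function, $h(\tau)\in V_c$. Finally, $F_1-\frA_h=\sum_x\zeta_1(\eta_x)$ is invariant.

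(b) Now $F_1$ has the form $\Gamma_f$, and $F_0$ is constant. By \eqref{eq:parseval}, the terms of large degree make a small contribution to $[F]_\ex$. Apply Proposition \ref{prop:particles} to the finitely many remaining functions $\hat F_\ba$.

(c) For invariant $H$, writing $\sigma_{x,y}$ as a product of adjacent transpositions and telescoping gives $\|\nabla_{x,y}H\|\leq2d(x,y)[H]_\ex$. For a fixed local $f$, the norms $\|\nabla_{x,y}\Gamma_f\|$ are bounded, since only boundedly many translates of $f$ depend on $\eta_x$ or $\eta_y$. Taking $H=F-\Gamma_f$ and using (b), we get $\sup_{0<d(x,y)\leq r}\|\nabla_{x,y}F\|=o(r)$. If $x'$ is a neighbor of $x$ and $y\notin\{x,x'\}$, then
\[
\|Q_{x,y}F\|=\|Q_{x,x'}\sigma_{x',y}F\|\leq[F]+\|\nabla_{x',y}F\|.\qedhere
\]
\end{proof}

\subsection{A Poincar\'e Inequality with a Reservoir}

For a finite configuration $\theta$, let $N(\theta)\in\Z^T$ be the vector that counts its states. We view $\nu$ as a vector in $\R^T$, write $\epsilon_\alpha$ for the unit vectors, and use the Euclidean norm. A \emph{move} is a relation $(\alpha,\beta)\sim(\alpha',\beta')$, and its \emph{vector} is $\epsilon_{\alpha'}+\epsilon_{\beta'}-\epsilon_\alpha-\epsilon_\beta$. These vectors form a finite symmetric set. Let $\cL\subset\Z^T$ be the subgroup that they generate.

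We first bound a symmetric function pointwise after most of its variables have been integrated out.

\begin{lemma}\label{lem:smooth}
There are $\varepsilon_0,C_0>0$, depending only on $\nu$, with the following property. If $\gamma$ is a symmetric function on $T^n$, and $\theta\in T^l$ with $l\leq\varepsilon_0n$, then
\[
\bigl|E[\gamma(\theta,\eta_{l+1},\ldots,\eta_n)]\bigr|\leq C_0\|\gamma\|\exp\bigl(C_0|N(\theta)-l\nu|^2/n\bigr),
\]
where the $\eta_j$ are independent with law $\nu$.
\end{lemma}

\begin{proof}
Put $\psi=(\psi_a)_{a\in I}\colon T\to\R^I$. There are symmetric tensors $\gamma_k\in(\R^I)^{\otimes k}$ such that
\[
\gamma=\sum_k\sum_{\substack{A\subset\{1,\ldots,n\}\\|A|=k}}\Bigl\langle\gamma_k,\bigotimes_{j\in A}\psi(\eta_j)\Bigr\rangle,\qquad
\|\gamma\|^2=\sum_k\binom nk|\gamma_k|^2 .
\]
The expectation in the statement equals $\sum_{k\leq l}\langle\gamma_k,t_k\rangle$. Here $t_k$ is the symmetrization of the sum of $\bigotimes_{j\in A}\psi(\theta_j)$ over the $k$-element subsets $A$ of $\{1,\ldots,l\}$. Take $\varepsilon_0\leq1/2$ and put $\lambda=\sqrt{2/n}$, so that $\binom nk^{-1}\leq k!\lambda^{2k}$ for $k\leq l$. By Cauchy--Schwarz, the square of the expectation is at most $\|\gamma\|^2\sum_kk!\lambda^{2k}|t_k|^2$.

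Let $z\in\mathbb C^I$ have density $\pi^{-|I|}e^{-|z|^2}$. The polynomials $t_k\cdot z^{\otimes k}$ are orthogonal, with squared norms $k!|t_k|^2$. Put $s=\sum_j\psi(\theta_j)$. Using $|1+w|^2\leq\exp(2\operatorname{Re}w+|w|^2)$, we get
\begin{align*}
\sum_kk!\lambda^{2k}|t_k|^2&=E\prod_{j=1}^l|1+\lambda\psi(\theta_j)\cdot z|^2\\
&\leq E\exp\bigl(2\lambda\,s\cdot\operatorname{Re}z+l\lambda^2\max|\psi|^2\,|z|^2\bigr).
\end{align*}
If $2\varepsilon_0\max|\psi|^2\leq1/2$, this Gaussian integral is at most $2^{|I|}\exp(2\lambda^2|s|^2)$. Finally, $|s|\leq C|N(\theta)-l\nu|$ because $\psi$ has mean zero.
\end{proof}

The next proposition replaces \eqref{eq:SG}. The set $Y$ is the reservoir. The small set $W$ supplies the states needed to carry out moves.

\begin{proposition}\label{prop:reservoir}
There are positive integers $n_0$ and $M$, depending only on $(T,\sim,\nu)$, with the following property. Let $\Sigma=\La\sqcup W\sqcup Y\subset G$, where $|\La|=m\geq1$, $|W|=n_0|T|$ and $|Y|=Mm$. Fix $\vartheta\in T^W$ containing every state $n_0$ times, and define
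\[
K\colon C(T^\Sigma)\to C(T^\La),\qquad Kf(\eta)=E[f(\eta,\vartheta,\eta_Y)],
\]
where $\eta_Y$ has law $\nu^{\otimes Y}$. Then $\|K\|\leq C$. If $\|Q_{x,y}f\|\leq\delta$ for all distinct $x,y\in\Sigma$, then there is $f_0\in C(T^\La)$, killed by all $Q_{x,y}$ with $x,y\in\La$, such that
\[
\|Kf-f_0\|\leq C\sqrt m\,\delta .
\]
\end{proposition}

\begin{proof}
We have $\|K\|\leq\nu^{\otimes W}(\vartheta)^{-1/2}$, which proves the first assertion.

\emph{Step 1: paths in $\cL$.} There is a constant $C_1$ with the following property. Any $N,N'\in\Z^T$ with $N'-N\in\cL$ are joined by a path of at most $C_1|N'-N|$ steps, each of which is the vector of a move, that stays within distance $C_1$ of the segment $[N,N']$. To see this, fix a basis $(b_j)$ of $\cL$, and fix an expression for each $\pm b_j$ as a sum of vectors of moves. After changing signs, write $N'-N=\sum_jn_jb_j$ with $n_j\geq0$. Follow $N+\sum_j\lfloor tn_j\rfloor b_j$ for $0\leq t\leq1$. Perform simultaneous jumps one at a time, and split each jump using the fixed expression. We put $n_0=\lceil C_1\rceil+2$.

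\emph{Step 2: symmetrization.} Number the sites of $\Sigma$, and let $A_j$ be the average over the permutations of the first $j$ sites. These are decreasing orthogonal projections. With the convention $\sigma_{j,j}=1$, they satisfy $A_j=A_{j-1}\,j^{-1}\sum_{i\leq j}\sigma_{i,j}$. Thus the functions $(A_{j-1}-A_j)f$ are orthogonal, and each has norm at most $2\delta$. The full symmetrization $g$ of $f$ therefore satisfies $\|f-g\|^2\leq4|\Sigma|\delta^2$. Also $\|Q_{x,y}g\|\leq\delta$, by the triangle inequality. Once $M$ is fixed we have $|\Sigma|\leq Cm$, so it suffices to treat $g$.

\emph{Step 3: the effect of one move.} Regard $g$ as a function of the count vector. For $N\in\Z^T$ with sum $m$ and all entries at least $-n_0$, put
\[
\bar g(N)=E\bigl[g\bigl(N+N(\vartheta)+N(\eta_Y)\bigr)\bigr].
\]
Then $Kg(\eta)=\bar g(N(\eta))$. Suppose that all entries of $N$ are at least $2-n_0$, and let $b$ be the vector of a move $(\alpha,\beta)\sim(\alpha',\beta')$. The function $\gamma=g(\alpha',\beta',\cdot)-g(\alpha,\beta,\cdot)$ is symmetric in $n=|\Sigma|-2$ variables. It is unchanged if we replace $g$ by its image under the projection $Q$ in the first two variables. Hence $\|\gamma\|\leq C\delta$.

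Choose a configuration $\theta$ on $l=m+n_0|T|-2$ sites with $N(\theta)=N+N(\vartheta)-\epsilon_\alpha-\epsilon_\beta$. Then $\bar g(N+b)-\bar g(N)=E[\gamma(\theta,\eta_Y)]$. We have $|N(\theta)-l\nu|\leq|N-m\nu|+C$ and $n\geq Mm$. If $M\geq(1+n_0|T|)/\varepsilon_0$, Lemma \ref{lem:smooth} gives
\begin{equation}\label{eq:step}
|\bar g(N+b)-\bar g(N)|\leq C\delta\exp\Bigl(\frac{2C_0|N-m\nu|^2}{Mm}\Bigr).
\end{equation}

\emph{Step 4: the choice of $f_0$.} In each coset of $\cL$ that contains count vectors of configurations in $T^\La$, choose one such vector closest to $m\nu$. Let $N^*(\eta)$ be the vector chosen in the coset of $N(\eta)$, and put $f_0(\eta)=\bar g(N^*(\eta))$. Moves preserve the coset, so $Q_{x,y}f_0=0$.

Put $\rho=|N(\eta)-m\nu|$. The segment from $N(\eta)$ to $N^*(\eta)$ consists of nonnegative vectors within distance $\rho$ of $m\nu$. The path of Step 1 has at most $2C_1\rho$ steps, and \eqref{eq:step} applies to each of them. Hence
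\[
|Kg(\eta)-f_0(\eta)|\leq C\delta\rho\exp\bigl(4C_0\rho^2/(Mm)\bigr).
\]
By Hoeffding's inequality, $\rho\geq t\sqrt m$ has probability at most $2|T|e^{-2t^2/|T|}$. If we also require $M\geq8C_0|T|$, the square of the right side has expectation at most $Cm\delta^2$.
\end{proof}

\subsection{Boundary Estimate}

The following is our version of the boundary estimate in Varadhan's method (cf.\ \cite[\S4.2]{BS}).

\begin{proposition}\label{prop:boundary}
There is an integer $M'$, depending only on $(T,\sim,\nu)$, with the following property. Let $\emptyset\neq\La\subset\Sigma\subset G$ be finite, with $|\Sigma|\geq M'|\La|$. Let $F$ be a co-local function with $\|Q_{x,y}F\|\leq\delta$ for all distinct $x,y\in\Sigma$. Then there are $f_\La\in C(T^\La)$ and a linear projection $K_\La$ of $L^2(\mu)$ onto $C(T^\La)$, of norm at most $C$, such that
\[
Q_{x,y}f_\La=K_\La Q_{x,y}F,\qquad\|D_xf_\La\|\leq C\delta
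\]
for all $x\in\La$ and $y\in\La\setminus\{x\}$.
\end{proposition}

\begin{proof}
Take $M'=2(1+M)+n_0|T|$. After shrinking $\Sigma$, we may write $\Sigma=\La'\sqcup W\sqcup Y$ as in Proposition \ref{prop:reservoir}, with $\La\subset\La'$ and $|\La'|=2|\La|$. Apply that proposition to $F^\Sigma$, and put
\[
\varphi=KF^\Sigma-f_0,\qquad f_\La=\pi^\La\varphi,\qquad K_\La=\pi^\La K\pi^\Sigma .
\]
The operator $K$ commutes with local operators on $\La'$. This gives the first identity. It also gives $\|\nabla_{x,y}\varphi\|\leq C\delta$ for distinct $x,y\in\La'$. Moreover, $\|\varphi\|\leq C|\La|^{1/2}\delta$.

Fix $x\in\La$. For $y\in\La'\setminus\La$, let $\La_y=(\La\setminus\{x\})\cup\{y\}$. Then
\[
\|D_x\pi^\La\varphi\|=\|D_y\pi^{\La_y}\sigma_{x,y}\varphi\|\leq\|D_y\pi^{\La_y}\varphi\|+C\delta .
\]
The $|\La|$ orthogonal projections $D_y\pi^{\La_y}$ have mutually orthogonal ranges. So for some $y$, the first term on the right is at most $|\La|^{-1/2}\|\varphi\|\leq C\delta$.
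\end{proof}

\section{Construction of a Convergent Sequence}\label{sec:seq}

In this section we prove that invariant admissible functions are approximable, first for groups of polynomial growth and then for transient groups.

\subsection{Groups of Polynomial Growth}

\begin{proposition}\label{prop:poly}
If $G$ has polynomial growth, then every invariant admissible function $F$ is approximable.
\end{proposition}

\begin{proof}
Suppose that $|B_r|=O(r^D)$, and put $b_r=|B_{r+1}\setminus B_r|$. There are infinitely many $r$ with
\begin{equation}\label{eq:radii}
b_r\leq(D+1)|B_r|/r,
\end{equation}
since otherwise $|B_r|$ would grow at least like $r^{D+1}$. Take such an $r$, and let $\La=B_r$ and $\Sigma=B_{M'(2r+1)}$. Balls of radius $r$ whose centers are at distances $j(2r+1)$ from $1$, for $0\leq j<M'$, are disjoint and lie in $\Sigma$. Hence $|\Sigma|\geq M'|\La|$. Apply Proposition \ref{prop:boundary} with $\delta=\delta_F(6M'r)$, and put $\Psi_r=|\La|^{-1}\Gamma_{f_\La}$.

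Fix $u\in U$, and let $\omega=Q_{1,u}F\in L^2(\mu)$. Then $Q_{\tau,\tau u}F=\tau\omega$, and
\[
Q_{1,u}\Psi_r=\frac1{|\La|}\sum_{\tau\in G}\tau^{-1}Q_{\tau,\tau u}f_\La .
\]
If neither $\tau$ nor $\tau u$ lies in $\La$, the summand is zero. If exactly one of them, say $x$, lies in $\La$, then $Q_{\tau,\tau u}f_\La=Q_{\tau,\tau u}D_xf_\La$. So the summand has norm at most $C\delta$, and there are at most $2b_r$ such terms. If both lie in $\La$, the summand equals $\tau^{-1}K_\La\tau\omega$, which has norm at most $C\|\omega\|$.

Given $\varepsilon>0$, choose $j\geq1$ and $\omega'\in C(T^{B_j})$ with $\|\omega-\omega'\|\leq\varepsilon$. If $\tau B_j\subset\La$, then $K_\La\tau\omega'=\tau\omega'$, so $\|\tau^{-1}K_\La\tau\omega-\omega\|\leq C\varepsilon$. Every other $\tau\in\La$ is within distance $j$ of $B_{r+1}\setminus B_r$, so there are at most $|B_j|b_r$ of them. By \eqref{eq:radii},
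\[
\|Q_{1,u}(\Psi_r-F)\|\leq C\varepsilon+\frac{C(D+1)}r\bigl(|B_j|\,\|\omega\|+\delta_F(6M'r)\bigr).
\]
The last term tends to zero by Proposition \ref{prop:exchange}(c). Hence $[\Psi_r-F]\to0$ along the radii satisfying \eqref{eq:radii}.
\end{proof}

\subsection{Transient Groups}

In this subsection we assume that the simple random walk on the Cayley graph is transient. Equivalently, points have positive capacity \cite[Theorem 2.12]{Woe}. That is,
\begin{equation}\label{eq:cap}
b(x)^2\leq C\sum_{y\in G}\sum_{u\in U}\bigl(b(yu)-b(y)\bigr)^2
\end{equation}
for all finitely supported $b\colon G\to\R$ and all $x\in G$.

For $k\geq2$, let $\cW_k$ be the space of functions $v$ on $G^{(k)}$ for which there are $v_n\in\cF_k$ with $\cD(v-v_n)\to0$ and $\sup|v-v_n|\to0$. Its elements are invariant and tend to zero at infinity on $G\backslash G^{(k)}$. It contains every invariant $v$ with $|v|<\infty$.

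\begin{lemma}\label{lem:hardy}
Let $k\geq2$.
\begin{enumerate}
\item[(a)] Every $v\in\cF_k$ satisfies $\sup v^2\leq C_k\cD(v)$.
\item[(b)] Every invariant $v$ with $\cD(v)<\infty$ is the sum of a constant and an element of $\cW_k$.
\item[(c)] If $H=\sum_{\ba\in I^k}J_\ba v_\ba$ with all $v_\ba\in\cW_k$, then for all distinct $x,y\in G$,
\[
\|D_xD_yH\|^2\leq Ck\,[H]_\ex^2,
\]
where $C$ does not depend on $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply \eqref{eq:cap} to $b(y)=v(p(x_1,y,x_3,\ldots,x_k))$. The tuples $(x_1,y,x_3,\ldots,x_k)$ lie in distinct orbits for distinct $y$. So $b$ has finite support, and the sum in \eqref{eq:cap} is at most $\cD'(v\circ p)$. Now use Lemma \ref{lem:retract}.

(b) By (a), the sequence of Proposition \ref{prop:particles} converges uniformly. Its limit has the same increments as $v$, so it differs from $v$ by a constant.

(c) By \eqref{eq:parseval} and Fatou's lemma, we may assume that all $v_\ba\in\cF_k$. Then $b(x,y)=\|D_xD_yH\|$ belongs to $\cF_2$. For $\sigma=\sigma_{1,u}$ we have $b(\sigma x,\sigma y)=\|D_xD_y\sigma H\|$. Hence
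\[
|b(\sigma x,\sigma y)-b(x,y)|\leq\|D_xD_y\nabla_{1,u}H\|,
\]
and the left side vanishes unless $\{x,y\}$ meets $\{1,u\}$. A monomial of degree $k$ is fixed by $D_xD_y$ for at most $4k$ such ordered pairs, and is killed by the others. Thus $\cD(b)\leq4k[H]_\ex^2$. Apply (a) with $k=2$.
\end{proof}

The next lemma disposes of the constants in part (b).

\begin{lemma}\label{lem:constants}
Let $F$ be invariant and admissible. There are a local function $\zeta$ and an invariant admissible function $F'$ such that $[F-\Gamma_\zeta-F']=0$, $F'_0=F'_1=0$, and $\hat F'_\ba\in\cW_k$ for all $k\geq2$ and $\ba\in I^k$.
\end{lemma}

\begin{proof}
For $k\geq2$ and $\ba\in I^k$, let $c_\ba$ be the constant that Lemma \ref{lem:hardy}(b) gives for $\hat F_\ba$. It is the limit of $\hat F_\ba$ at infinity on $G\backslash G^{(k)}$, so it is symmetric in $\ba$. Let $Z$ be the co-local function with these constant coefficients in degrees $k\geq2$, and with $Z_0=F_0$ and $Z_1=F_1$. It is invariant under $G$ and under all finite permutations of the sites. Put $F'=F-Z$. It remains to find $\zeta$ with $[Z-\Gamma_\zeta]=0$.

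Fix adjacent sites $x,y$ and a function $\varphi$ of $(\eta_x,\eta_y)$. Let $\psi_{\bb,\bz}$ be a monomial of positive degree in the other sites. Then
\[
\langle Q_{x,y}Z,\varphi\psi_{\bb,\bz}\rangle
=\langle Q_{x,y}F,\varphi\psi_{\bb,\bz}\rangle-\langle F',(Q_{x,y}\varphi)\psi_{\bb,\bz}\rangle .
\]
The left side does not depend on $\bz$. Let $z_1\to\infty$ with the other entries fixed. The first term on the right tends to zero, since $Q_{x,y}F\in L^2(\mu)$. The function $Q_{x,y}\varphi$ has mean zero, so the second term is a fixed linear combination of coefficients of $F'$ at tuples that contain $z_1$ and at least one of $x,y$. These also tend to zero. So the left side vanishes, and $Q_{x,y}Z=q(\eta_x,\eta_y)$ for some function $q$ on $T\times T$. By symmetry, this holds with the same $q$ for all distinct $x,y$.

Consequently, a move $(\alpha,\beta)\sim(\alpha',\beta')$ performed at two sites of a finite set $\La$ changes $Z^\La$ by $q(\alpha',\beta')-q(\alpha,\beta)$. Consider finitely many moves whose vectors sum to zero. Perform them on disjoint pairs of sites of a suitable configuration in a large set $\La$. The count vector is unchanged, so the symmetric function $Z^\La$ is unchanged. Therefore the increments of $q$ along these moves sum to zero, and the increments of $q$ define a homomorphism $\cL\to\R$. Extend it to $\Z^T$, and let $\zeta(\alpha)$ be its value at $\epsilon_\alpha$. Then $q(\alpha,\beta)-\zeta(\alpha)-\zeta(\beta)$ is constant on each class. Viewing $\zeta$ as a function of $\eta_1$, we obtain $Q_{x,y}(Z-\Gamma_\zeta)=0$.
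\end{proof}

\begin{proposition}\label{prop:transient}
If the Cayley graph is transient, then every invariant admissible function $F$ is approximable.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:constants}, we may assume that $F_0=F_1=0$ and that $\hat F_\ba\in\cW_k$ for all $k\geq2$ and $\ba\in I^k$.

\emph{Step 1: reduction to bounded degree.} Let $\chi_n(k)=\min\{1,\max\{0,2-k/n\}\}$, and put $F^{(n)}=\sum_k\chi_n(k)F_k$. Fix $u\in U$ and write $Q=Q_{1,u}$. Let $\Pi_j$ be the projection onto the monomials that involve exactly $j$ sites outside $\{1,u\}$. It commutes with $Q$.

The function $\Pi_jF$ is a sum of three parts. The first has degree $j$ and is killed by $Q$. The second has degree $j+1$, and the third is $D_1D_uF_{j+2}$. Hence
\[
\Pi_jQF^{(n)}=\chi_n(j+1)\,\Pi_jQF+\bigl(\chi_n(j+2)-\chi_n(j+1)\bigr)QD_1D_uF_{j+2}.
\]
Sum the squared norms over $j$, and use Lemma \ref{lem:hardy}(c) and \eqref{eq:parseval}. This gives
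\begin{align*}
\|Q(F^{(n)}-F)\|^2&\leq2\sum_{j\geq n}\|\Pi_jQF\|^2+\frac2{n^2}\sum_{k\leq2n}Ck[F_k]_\ex^2\\
&\leq2\sum_{j\geq n}\|\Pi_jQF\|^2+\frac Cn[F]_\ex^2 .
\end{align*}
Thus $F^{(n)}$ is admissible and $[F^{(n)}-F]\to0$. We may therefore assume that $F$ has bounded degree.

\emph{Step 2: bounded degree.} Now $\|D_1D_uF\|<\infty$ by Lemma \ref{lem:hardy}(c), and so $\|R_1F\|<\infty$ by \eqref{eq:R}. It suffices to approximate each of the finitely many functions $J_\ba v$, where $\ba\in I^k$ and $v=\hat F_\ba$. By \eqref{eq:Q}, \eqref{eq:parseval} and Lemma \ref{lem:hardy}(c), every $w\in\cW_k$ satisfies
\begin{equation}\label{eq:last}
[J_\ba w]\leq C_k\bigl(\cD(w)^{1/2}+\|R_1J_\ba w\|\bigr).
\end{equation}

If all $a_i$ belong to $I_c$, then $R_1J_\ba=0$. In this case we choose $v_n\in\cF_k$ with $\cD(v-v_n)\to0$. If instead some $a_i\notin I_c$, then
\[
|v|^2=\sum_{\bx:\,x_i=1}\hat F_\ba(\bx)^2\leq k!\,\|R_1F\|^2<\infty .
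\]
In this case we choose $v_n\in\cF_k$ with $|v-v_n|\to0$, and note that the right side of \eqref{eq:last} is at most $C_k|w|$. In both cases, \eqref{eq:last} with $w=v-v_n$ gives $[J_\ba v-J_\ba v_n]\to0$. Each $J_\ba v_n$ has the form $\Gamma_f$, so the proof is complete.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We use the following theorem of Varopoulos; see \cite[Theorem 3.24]{Woe}. \emph{If the simple random walk on a Cayley graph of an infinite finitely generated group is recurrent, then the group has a subgroup of finite index isomorphic to $\Z$ or $\Z^2$.} In particular, $G$ is transient or has polynomial growth. This theorem is not needed for crystal lattices, which are covered by Proposition \ref{prop:poly}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\omega\in\sC$. By Lemma \ref{lem:potential}, $\omega=\partial F$ for an admissible function $F$. By Proposition \ref{prop:exchange}(a), there is $h\in\Hom(G,V_c)$ such that the admissible function $F-\frA_h$ is invariant. This function is approximable, by Proposition \ref{prop:poly} or Proposition \ref{prop:transient}. Hence $\omega-\partial\frA_h\in\sE$.

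It remains to show that $\partial\frA_h\in\sE$ implies $h=0$. For $u\in U$ and $a\in I$, consider the linear functional
\[
\ell_{u,a}(H)=\langle\nabla_{1,u}H,\psi_a(\eta_1)\rangle=\hat H_a(u)-\hat H_a(1).
\]
It satisfies $|\ell_{u,a}(H)|\leq2[H]$ and vanishes on every $\Gamma_f$. Therefore it vanishes on all approximable functions. On the other hand, $\ell_{u,a}(\frA_h)=E_\nu[h(u)\psi_a]$. So if $\frA_h$ is approximable, then $h$ vanishes on the generating set $U$, and $h=0$. The dimension formula follows because $G$ is finitely generated.
\end{proof}

\begin{remark}
In dimension one, Theorem \ref{thm:main} holds in cases where its analogue for uniform forms is false. Consider the multi-species exclusion process on the nearest neighbor lattice $\Z$ with $|S|\geq3$, and let
\[
F=\sum_{x<y}\bigl(\psi_1(\eta_x)\psi_2(\eta_y)-\psi_2(\eta_x)\psi_1(\eta_y)\bigr).
\]
Each $\nabla_eF$ depends only on the endpoints of $e$, and $\hat F_{(1,2)}(x,y)=\operatorname{sign}(y-x)$. If $\partial F$ were equal to $\partial(\Gamma_f+\frA_h)$, this coefficient would differ by a constant from a function that vanishes for large $|y-x|$. That is impossible. Nevertheless $\partial F\in\sE$, as one sees by multiplying the coefficients by $\max\{0,1-|y-x|/n\}$.
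\end{remark}

\end{document}
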